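# Covering a sphere by random caps: a short proof by reflections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bürgisser, Cucker and Lotz found the probability that $n$ random caps of angular radius $\alpha\ge\pi/2$ fail to cover $S^m$, and an upper bound for $\alpha<\pi/2$. We give a short elementary proof of their theorem, with the same constants. The idea is to generate a random inscribed simplex by reflecting one vertex in independent random hyperplanes. The integral geometry of the original proof is then replaced by the beta distribution and the identity $\sin2\theta=2\sin\theta\cos\theta$. As a by-product, we improve their bound on the expected logarithm of the GCC condition number from $2\ln(m+1)+3.31$ to $\frac32\ln(m+1)+2.61$.

## 1. Introduction

### The theorem

Let $n>m\ge1$, and let $a_1,\dots,a_n$ be independent uniform points of the unit sphere $S^m\subset\mathbb R^{m+1}$. Let $p(n,m,\alpha)$ be the probability that the closed caps of angular radius $\alpha$ centred at these points do not cover $S^m$. Wendel's classical formula [W] states that

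$$p(n,m,\pi/2)=w_n:=2^{1-n}\sum_{j=0}^m\binom{n-1}{j}.$$

Write $O_j=2\pi^{(j+1)/2}/\Gamma(\frac{j+1}2)$ for the volume of $S^j$, and $\lambda(t)$ for the fraction of $S^m$ covered by a cap of radius $\arccos t$.

For $1\le k\le m$, let $b_0,\dots,b_k$ be independent uniform points of $S^{k-1}$, and put $D=|\det(b_1-b_0,\dots,b_k-b_0)|$. The constants of [BCL, Definition 4.3], written as expectations, are

$$C(m,k)=\frac{O_{k-1}^{k+1}}{O_m^k}\cdot\frac{O_{m-k}\cdots O_{m-1}}{O_0\cdots O_{k-1}}\cdot\mathbb E\big[D^{m-k+1}\,\mathbf 1\{0\in\operatorname{conv}(b_0,\dots,b_k)\}\big].\tag{1}$$

We abbreviate

$$g_k(t)=C(m,k)\,t^{m-k}(1-t^2)^{km/2-1}.$$

**Theorem A** (Bürgisser, Cucker and Lotz [BCL, Theorem 1.1]). *Let $\varepsilon=\cos(\pi-\alpha)$. For $\alpha\in[\pi/2,\pi]$,*

$$p(n,m,\alpha)=\sum_{k=1}^m\binom n{k+1}\int_\varepsilon^1g_k(t)\,\lambda(t)^{n-k-1}\,dt.$$

*For $\alpha\in[0,\pi/2)$,*

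$$p(n,m,\alpha)\le w_n+\binom n{m+1}\int_0^{|\varepsilon|}g_m(t)\,(1-\lambda(t))^{n-m-1}\,dt.$$

We prove this as a statement about the random variable

$$T=\max_{p\in S^m}\ \min_{1\le i\le n}\ \langle a_i,p\rangle .$$

**Theorem B.** *Almost surely $T\neq0$, and for every Borel set $B\subset(0,1]$,*

$$\mathbb P(T\in B)=\sum_{k=1}^m\binom n{k+1}\int_Bg_k(t)\,\lambda(t)^{n-k-1}\,dt,$$

$$\mathbb P(-T\in B)\le\binom n{m+1}\int_Bg_m(t)\,(1-\lambda(t))^{n-m-1}\,dt.$$

Theorem B implies Theorem A. Indeed, a point $-p$ is uncovered exactly when $\langle a_i,p\rangle>\varepsilon$ for all $i$. Hence $p(n,m,\alpha)=\mathbb P(T>\varepsilon)$, and for $\varepsilon<0$ this equals $w_n+\mathbb P(0<-T<|\varepsilon|)$.

Theorem B also contains the companion result [BCL, Theorem 1.3]. Let $A$ be the matrix with rows $a_i$. Its GCC condition number is $\mathscr C(A)=1/|T|$, and the system $Ax\le0$, $x\ne0$ is feasible exactly when $T\ge0$. Taking $B=(0,\varepsilon]$ and dividing by $w_n$ or $1-w_n$ gives their formula and their bound for the conditional tails of $\mathscr C(A)$.

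### Previous work

Stevens [S] solved the covering problem for $m=1$. Miles [M1] found the exact formula for $m=2$ and $\alpha\ge\pi/2$.

The proof of Theorem A in [BCL] classifies configurations by the points on the boundary of a smallest enclosing cap, building on [CCH]. Its main work is to find the law of the cap determined by $k+1$ random points. For this it uses a Blaschke–Petkantschin formula on a Grassmannian, followed by a second change of variables whose Jacobian is computed with moving frames and differential forms.

One can shorten that step by quoting the affine Blaschke–Petkantschin formula on the sphere; see Miles [M2], Zähle [Z], and Edelsbrunner and Nikitenko [EN, Theorem 3]. The work then lies in the quoted formula. In [EN], for example, it is derived from the Euclidean affine formula by a limit over thin annuli. The related canonical decomposition of Ruben and Miles [RM], which separates the height of a random simplex from its shape, also rests on Blaschke–Petkantschin formulas (see [KTZ, §3.3]).

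### What is new

The contribution is the proof of this main step, Proposition 3 below. Its statement is known from the works just cited.

We represent a random simplex as a point $a$ together with its reflections in $k$ random hyperplanes, and then condition on the hyperplanes. The height of the simplex becomes the distance of the single uniform point $a$ from a fixed subspace, and this distance has an elementary law. No Grassmannian, differential form, Jacobian matrix or limiting argument is needed.

Sections 2–4 contain the whole proof of Theorem B, including the identification of the constants. They use only textbook facts. Wendel's formula serves, as in [BCL], only to write down the term $w_n$ in Theorem A. We keep the classification by boundary points from [BCL], and treat both signs of $T$ in one lemma.

Section 5 is not needed for Theorems A and B. It deduces the two remaining theorems of [BCL], with better bounds.

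## 2. Two facts about uniform points

For $1\le j\le m$, put $c(m,j)=O_{j-1}O_{m-j}/O_m$.

**Lemma 1 (splitting).** *Let $L\subset\mathbb R^{m+1}$ be a fixed subspace of dimension $j$, where $1\le j\le m$. Write a uniform point of $S^m$ as*

$$a=\sqrt{1-t^2}\;b+t\,p,$$

*with $t\in[0,1]$ and unit vectors $b\in L$, $p\in L^\perp$. Then $b$ is uniform on the unit sphere of $L$, and $t$ is independent of $b$ with density*

$$c(m,j)\,t^{m-j}(1-t^2)^{j/2-1}.$$

*Proof.* Obtain $a$ by normalizing a standard Gaussian vector. The components of that vector in $L$ and $L^\perp$ are independent. Their directions are uniform and independent of their squared lengths, which are $\chi^2_j$ and $\chi^2_{m+1-j}$ variables. So $t^2$ is independent of $b$ and has the beta law with parameters $\frac{m+1-j}2$ and $\frac j2$. Finally, $2/\mathrm B(\frac{m+1-j}2,\frac j2)=c(m,j)$. ∎

For a unit vector $u$, let $R_ux=x-2\langle x,u\rangle u$ be the reflection in $u^\perp$. The one-point case of the next lemma is familiar in kinetic theory, where it relates the two standard parametrizations of an elastic collision [V].

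**Lemma 2 (reflection).** *Let $m,k\ge1$, and let $a,u_1,\dots,u_k$ be independent uniform points of $S^m$. Write $R_i=R_{u_i}$. For every measurable $F\ge0$,*

$$\mathbb E\,F(a,u_1,\dots,u_k)=\mathbb E\Big[F(a,R_1a,\dots,R_ka)\prod_{i=1}^k|a-R_ia|^{m-1}\Big].$$

*Proof.* By Fubini's theorem it suffices to fix $a$ and prove

$$\mathbb Ef(u)=\mathbb E\big[f(R_ua)\,|a-R_ua|^{m-1}\big]$$

for one uniform point $u$ and measurable $f\ge0$.

Use polar coordinates $u=y(\theta,v)=a\cos\theta+v\sin\theta$, where $0\le\theta\le\pi$ and $v\perp a$ is a unit vector. The uniform measure is $\kappa\sin^{m-1}\theta\,d\theta\,dv$ for a constant $\kappa$. Since $R_u=R_{-u}$, on the right we may integrate over $\theta\le\pi/2$ and double the result. There $R_ua=-y(2\theta,v)$ and $|a-R_ua|=2\cos\theta$. So the right side equals

$$2\kappa\int\!\!\int_0^{\pi/2}f\big(-y(2\theta,v)\big)\,(2\cos\theta\sin\theta)^{m-1}\,d\theta\,dv.$$

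The substitution $\psi=2\theta$ turns this into $\mathbb Ef(-u)=\mathbb Ef(u)$. ∎

## 3. The height of a random simplex

Consider $k+1$ linearly independent points of $S^m$, where $1\le k\le m$. Their *foot* is the point of their affine hull nearest to the origin. Their *height* is the length of the foot, and lies in $(0,1)$. They are *centred* if the foot lies in their convex hull.

**Proposition 3.** *For $k+1$ independent uniform points of $S^m$ and every measurable $\varphi\ge0$,*

$$\mathbb E\big[\varphi(\mathrm{height})\,\mathbf 1\{\mathrm{centred}\}\big]=\int_0^1\varphi(t)\,g_k(t)\,dt.$$

*Proof.* **Step 1: the density.** By Lemma 2, we may replace the points by $a,R_1a,\dots,R_ka$, provided we insert the weight $\prod_i|a-R_ia|^{m-1}$.

Condition on $u_1,\dots,u_k$, which almost surely span a $k$-dimensional subspace $L$. Write $a=rb+tp$ as in Lemma 1, with $r=\sqrt{1-t^2}$. The conditional law of $t$ does not depend on the $u_i$, so $t$ is independent of $(b,u_1,\dots,u_k)$. Each $R_i$ preserves $L$ and fixes $p$. Therefore

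$$a=r\,b+tp,\qquad R_ia=r\,R_ib+tp\quad(1\le i\le k).$$

Almost surely each edge $R_ia-a$ is a nonzero multiple of $u_i$, so the affine hull of the points is $tp+L$. We read off three facts.

- The foot is $tp$, and the height is $t$.
- The indicator of being centred is $Z:=\mathbf 1\{0\in\operatorname{conv}(b,R_1b,\dots,R_kb)\}$.
- The weight is $r^{k(m-1)}W^{m-1}$, where $W:=\prod_i|b-R_ib|$.

The pair $(W,Z)$ is independent of $t$, and $t$ has density $c(m,k)\,t^{m-k}r^{k-2}$. Hence the expectation in the proposition equals

$$c(m,k)\,\mathbb E[W^{m-1}Z]\int_0^1\varphi(t)\,t^{m-k}(1-t^2)^{km/2-1}\,dt.\tag{2}$$

This has the required form. It remains to check that the constant in front is the one in (1).

**Step 2: the constant.** If $k=1$, then $R_1b=-b$, so $W=2$ and $Z=1$. Both constants then equal $2^mO_{m-1}/O_m$.

Let $k\ge2$. Write $\mathbb E'$ for expectation when $b,u_1,\dots,u_k$ are instead independent uniform points of $S^{k-1}$. In either model, use coordinates in the Gram–Schmidt basis of $u_1,\dots,u_k$, as in Bartlett's decomposition:

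$$u_1=(1,0,\dots,0),\qquad u_{j+1}=\big(\sqrt{1-t_j^2}\;v_j,\ t_j,\ 0,\dots,0\big),\quad v_j\in S^{j-1}.$$

Apply Lemma 1 successively to $u_2,\dots,u_k$. In both models the $t_j$, the $v_j$ and the coordinate vector of $b$ are independent, and all but the $t_j$ are uniform on their spheres. Only the density of $t_j$ differs between the models, and the ratio of its two densities is $t_j^{m-k+1}c(m,j)/c(k-1,j)$. Also $\prod_jt_j=|\det(u_1,\dots,u_k)|$. So every function $H\ge0$ of these coordinates satisfies

$$\mathbb EH=\gamma\,\mathbb E'\big[|\det(u_1,\dots,u_k)|^{m-k+1}H\big],\qquad\gamma=\prod_{j=1}^{k-1}\frac{O_{k-1}O_{m-j}}{O_m\,O_{k-1-j}}.\tag{3}$$

Take $H=W^{m-1}Z$ and use $R_ib-b=\pm|b-R_ib|\,u_i$. This gives

$$\begin{aligned}\mathbb E[W^{m-1}Z]&=\gamma\,\mathbb E'\big[\,|\det(R_1b-b,\dots,R_kb-b)|^{m-k+1}\,Z\,W^{k-2}\big]\\&=\gamma\,\mathbb E\big[D^{m-k+1}\,\mathbf 1\{0\in\operatorname{conv}(b_0,\dots,b_k)\}\big].\end{aligned}$$

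The second equality is Lemma 2 on $S^{k-1}$, where the weight is exactly $W^{k-2}$. Finally,

$$c(m,k)\,\gamma=\frac{O_{k-1}^k}{O_m^k}\cdot\frac{O_{m-k}\cdots O_{m-1}}{O_0\cdots O_{k-2}},$$

which is the prefactor in (1). ∎

## 4. Proof of Theorem B

Almost surely any $m+1$ of the points $a_i$ are linearly independent, and no $m+2$ of them lie in an affine hyperplane. We assume this from now on.

For an index set $I$ with $2\le|I|\le m+1$, write the foot of $(a_i)_{i\in I}$ as $t_Ip_I$, where $t_I$ is the height and $p_I\in S^m$. Then $\langle a_i,p_I\rangle=t_I$ for $i\in I$. Define the events

$$E_I^+=\{(a_i)_{i\in I}\text{ is centred, and }\langle a_j,p_I\rangle>t_I\text{ for all }j\notin I\},$$

$$E_I^-=\{(a_i)_{i\in I}\text{ is centred, and }\langle a_j,p_I\rangle<t_I\text{ for all }j\notin I\}.$$

**Lemma 4.**

1. *The events $E_I^+$ are pairwise disjoint, and $T=t_I$ on $E_I^+$.*
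2. *We have $T\ne0$. If $T>0$, then some $E_I^+$ occurs. If $T<0$, then some $E_I^-$ occurs with $|I|=m+1$ and $t_I=-T$.*

*Proof.* (1) On $E_I^+$ the foot is a convex combination of the $a_i$. So for every $q\in S^m$,

$$\min_i\langle a_i,q\rangle\le\langle t_Ip_I,q\rangle\le t_I,$$

with equality throughout exactly when $q=p_I$. Thus $T=t_I$, and $p_I$ is the unique maximizer. This determines $I=\{i:\langle a_i,p_I\rangle=T\}$.

(2) Let $p$ be a maximizer in the definition of $T$, and put $I=\{i:\langle a_i,p\rangle=T\}$. The points indexed by $I$ lie in the hyperplane $Tp+p^\perp$. Hence $|I|\le m+1$, and these points are linearly independent.

For a unit vector $v\perp p$, rotate $p$ to $p_\theta=p\cos\theta+v\sin\theta$. For small $\theta>0$ we still have $\langle a_j,p_\theta\rangle>T$ for all $j\notin I$. By maximality, the numbers

$$\langle a_i,p_\theta\rangle=T\cos\theta+\langle a_i,v\rangle\sin\theta\qquad(i\in I)\tag{4}$$

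therefore cannot all exceed $T$.

It follows that $Tp\in\operatorname{conv}(a_i:i\in I)$. Otherwise, separation inside the hyperplane would give $v\perp p$ with $\langle a_i,v\rangle>0$ for all $i\in I$, and all the numbers (4) would exceed $T$. By linear independence, $T\ne0$.

If $T<0$, then $|I|=m+1$. Otherwise we could choose $v$ orthogonal to all $a_i$ with $i\in I$, and hence to $p$. The numbers (4) would then equal $T\cos\theta>T$.

If $T>0$, then $|I|\ge2$. Otherwise $Tp$ would be a unit vector, so $T=1$ and all $n\ge2$ points would equal $p$.

Finally, $Tp$ is the point of the whole hyperplane nearest to the origin, so it is the foot of $(a_i)_{i\in I}$. These points are therefore centred, with $t_I=|T|$ and $p_I=\operatorname{sign}(T)\,p$. Since $\langle a_j,p\rangle>T$ for $j\notin I$, the claim follows. ∎

Now let $|I|=k+1$ and condition on $(a_i)_{i\in I}$. Each of the other $n-k-1$ points independently satisfies the inequality in $E_I^+$ with probability $\lambda(t_I)$. By Proposition 3,

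$$\mathbb P(E_I^+,\ t_I\in B)=\int_Bg_k(t)\,\lambda(t)^{n-k-1}\,dt.$$

The same formula holds for $E_I^-$ with $1-\lambda$ in place of $\lambda$. By Lemma 4,

$$\mathbb P(T\in B)=\sum_{2\le|I|\le m+1}\mathbb P(E_I^+,\ t_I\in B),\qquad\mathbb P(-T\in B)\le\sum_{|I|=m+1}\mathbb P(E_I^-,\ t_I\in B).$$

There are $\binom n{k+1}$ index sets of size $k+1$. This proves Theorem B, and with it Theorem A. ∎

## 5. Two consequences

Let $N(m,\alpha)$ be the number of independent random caps of radius $\alpha$ needed to cover $S^m$. Put $K=(m+1)\sqrt m$.

**Corollary 5.**

1. *For all $n>m$ and $\varepsilon\in(0,1]$, we have $\mathbb P(\mathscr C(A)\ge1/\varepsilon)\le5K\varepsilon$. Consequently,*
$$\mathbb E\ln\mathscr C(A)\le\tfrac32\ln(m+1)+2.61.$$
2. *For $0<\alpha\le\pi/2$,*
$$\mathbb E\,N(m,\alpha)\le2m+3+\frac{K\cos\alpha}{2^m\,\lambda(\cos\alpha)^{m+2}}.$$

Part 1 improves the bound $2\ln(m+1)+3.31$ of [BCL, Theorem 1.4]. Unlike the proof there, ours needs no estimate of $C(m,k)$ for $k<m$. Part 2 is [BCL, Theorem 1.2] with $2m+3$ in place of $3m+2$, and follows by the same summation.

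*Proof.* Put $x(t)=2\lambda(t)$. By Lemma 1 with $j=m$,

$$\beta(t):=-x'(t)=c(m,m)(1-t^2)^{m/2-1}.$$

We will use the bound

$$\int_0^\varepsilon\beta(t)\,dt=1-x(\varepsilon)\le\sqrt m\,\varepsilon.\tag{5}$$

For $m=1$ this says $\frac2\pi\arcsin\varepsilon\le\varepsilon$. For $m\ge2$ it follows from $\beta\le c(m,m)\le\sqrt{2m/\pi}$, where the last inequality holds by log-convexity of $\Gamma$.

*Negative values of $T$.* We evaluate $C(m,m)$ by the sign-change argument of [BCL, Lemma 5.1]. Take $k=m$ in (1), and put $D_i=|\det(b_j)_{j\ne i}|$. When $0\in\operatorname{conv}(b_0,\dots,b_m)$, we have $D=\sum_iD_i$. Almost surely, exactly one of the $2^m$ tuples $(b_0,\pm b_1,\dots,\pm b_m)$ has $0$ in its convex hull. These tuples all have the same law and the same $D_i$. So the expectation in (1) equals $(m+1)2^{-m}\,\mathbb ED_0$.

The prefactor in (1) is $c(m,m)\gamma$, and $\gamma\,\mathbb ED_0=1$ by (3) with $H=1$. (For $m=1$, both $\gamma$ and $D_0$ equal $1$.) Thus $C(m,m)=(m+1)2^{-m}c(m,m)$, and so $g_m\le(m+1)2^{-m}\beta$. Theorem B gives

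$$\mathbb P(-\varepsilon\le T<0)\le\frac{m+1}{2^m}\int_0^\varepsilon\binom n{m+1}(1-\lambda(t))^{n-m-1}\beta(t)\,dt.\tag{6}$$

*Positive values of $T$.* Let $f$ be the density of $T$ on $(0,1)$ given by Theorem B. Its total mass is $w_n$. Compare it with the probability density $h=(n-1)x^{n-2}\beta$. With $r=\sqrt{1-t^2}$, the ratio $f/h$ is a nonnegative combination of the functions $t^{m-k}(r^m/x)^{k-1}$. These are nondecreasing in $t$, because

$$\frac{x}{r^m}=c(m,m)\int_0^1\frac{s^{m-1}}{\sqrt{1-r^2s^2}}\,ds$$

increases with $r$. So the $h$-weighted average of $f/h$ over $(0,\varepsilon)$ is at most its average $w_n$ over $(0,1)$. That is,

$$\mathbb P(0<T\le\varepsilon)\le w_n\big(1-x(\varepsilon)^{n-1}\big)\le n\,w_n\sqrt m\,\varepsilon\le2K\varepsilon.\tag{7}$$

Here we used (5) and $n\,w_n=2\sum_{j=0}^m(j+1)\binom n{j+1}2^{-n}\le2(m+1)$.

*Part 1.* We may assume $K\varepsilon\le\frac15$. A binomial probability is at most $1$, so $\binom n{m+1}(1-\lambda)^{n-m-1}\le\lambda^{-m-1}$. By (5), (6) and Bernoulli's inequality,

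$$\mathbb P(-\varepsilon\le T<0)\le\frac{2K\varepsilon}{x(\varepsilon)^{m+1}}\le\frac{2K\varepsilon}{1-K\varepsilon}\le\tfrac52K\varepsilon.$$

Adding (7) proves the tail bound. Therefore

$$\mathbb E\ln\mathscr C(A)\le\int_0^\infty\min(1,5Ke^{-y})\,dy=\ln(5K)+1\le\tfrac32\ln(m+1)+2.61.$$

*Part 2.* We have $\mathbb EN(m,\alpha)=1+\sum_{n\ge1}p(n,m,\alpha)$. For $n\le m$, use $p(n,m,\alpha)\le1=w_n$. For $n>m$, bound $p(n,m,\alpha)$ by $w_n$ plus the right side of (6) with $\varepsilon=\cos\alpha$. The identity $\sum_{n\ge j}\binom njz^{n-j}=(1-z)^{-j-1}$ gives

$$\sum_{n\ge1}w_n=2(m+1),\qquad\sum_{n>m}\binom n{m+1}(1-\lambda)^{n-m-1}=\lambda^{-m-2}.$$

Since $\lambda$ is decreasing, (5) completes the proof. ∎
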